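\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\te}{\mathfrak t}
\newcommand{\X}{\mathfrak X}
\newcommand{\Y}{\mathfrak Y}
\newcommand{\N}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\bbk}{\Bbbk}
\newcommand{\BZ}{\mathbb Z}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\spn}{span}
\renewcommand{\le}{\leqslant}
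\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Adjoint vector fields and differential operators via polynomial division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected algebraic group and $V$ a $G$-module. In 2008,
D.~Panyushev extended theorems of Dixmier and of Levasseur and Stafford by
describing, for large classes of $V$, the vector fields and the differential
operators that commute with $\bbk[V]^G$. We give short proofs of his
theorems. For vector fields, we use only linear algebra, division with
remainder and unique factorisation. For differential operators, we cancel
denominators one prime at a time, and $\bbk[V]^G$ no longer has to be a
polynomial algebra. We also recover the application to symmetric pairs and
show that the one series excluded there is a true exception.
\end{abstract}
\maketitle

\section*{Introduction}

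\noindent
The ground field $\bbk$ is algebraically closed of characteristic zero, and
$G$ stands for a connected affine algebraic group with Lie algebra $\g$. If
$V$ is a $G$-module, each $x\in\g$ defines the \emph{adjoint vector field}
$\varsigma(x)\colon v\mapsto x{\cdot}v$. These fields annihilate
$\bbk[V]^G$. For the adjoint representation of a semisimple group,
Dixmier~\cite{Di} proved that they generate the module of all vector fields
with this property, and Levasseur and Stafford~\cite{LS97} obtained the
analogue for differential operators. Panyushev~\cite{P08} carried both
results over to other groups and representations. Our aim is to give simpler
proofs of his theorems.

Following \cite{P08}, call $\g$ \emph{3-wonderful} if the non-regular
elements of $\g^*$ form a set of codimension at least $3$, and
$\bbk[\g^*]^G$ is freely generated by $l=\ind\g$ homogeneous polynomials
whose degrees add up to $(\dim\g+l)/2$. Reductive Lie algebras are
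3-wonderful by Kostant's results~\cite{Ko}.

\begin{thm}[{\cite[Theorems 0.1 and 2.2]{P08}}]\label{thm:A}
If $\g$ is 3-wonderful, then every polynomial vector field $\X$ on $\g^*$
that kills $\bbk[\g^*]^G$ has the form $\X(\xi)=\Y(\xi){\cdot}\xi$, where
$\Y\colon\g^*\to\g$ is a polynomial map.
\end{thm}

The proof in \cite{P08}, modelled on Dixmier's, lifts $\X$ through an exact
sequence of vector bundles on $\g^*_{reg}$. The obstruction lies in an
$H^1$, which vanishes by a theorem on local cohomology. (Ra\"is's
extension to Takiff algebras~\cite{Ra} takes Dixmier's theorem as input.)
We use no bundles, cohomology or depth. Instead we single out one coordinate
$t$ and divide with remainder in $t$. This selects a \emph{unique} solution
$\Y$, with denominators independent of $t$. Forgetting $t$ lowers the
codimension of the non-regular set from $3$ to at worst $2$, which still
leaves no room for poles.

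Now let $V$ be any $G$-module, $R=\bbk[V]$ and $m=\min_v\dim\g_v$. Let $\cC$
be the centraliser of $R^G$ in the algebra $\cD(V)$ of polynomial
differential operators, and let $\cA\subset\cC$ be generated by $R$ and
$\varsigma(\g)$. Define $\hat\phi\colon R\otimes\g\to R\otimes V$ by
$\hat\phi(F)(v)=F(v){\cdot}v$. Define
$\varkappa\colon V\times V^*\to V\times\g^*$ by
$\varkappa(v,\xi)=(v,\eta)$, where
$\langle\eta,x\rangle=\langle\xi,x{\cdot}v\rangle$.

\begin{thm}\label{thm:B}
Assume that
\begin{enumerate}
\item $\trdeg R^G=\dim V-\dim\g+m$;
\item $\codim(V\setminus V_{reg})\ge2$;
\item there are $F_1,\dots,F_m\in\Ker\hat\phi$ such that, for $1\le i\le m$,
the set
\[
\cX_i=\{v\in V\mid\dim\spn\{F_1(v),\dots,F_m(v)\}\le m-i\}
\]
has codimension at least $i+2$.
\end{enumerate}
Then $\cA=\cC$ and
\[
\gr\cA=\gr\cC\simeq\Sym_R(\Ima\hat\phi)\simeq
\bbk[V\times\g^*]/(F_1,\dots,F_m)=\bbk[\,\overline{\Ima\varkappa}\,].
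\]
This ring is a factorial complete intersection of dimension
$\dim V+\dim\g-m$.
\end{thm}

This contains \cite[Theorem 4.2]{P08}. Indeed, (1) follows from the standing
assumptions there, (2) is assumed there, and (3) is the determinantal
condition $(\mathcal F_2)$ imposed there on a basis of $\Ker\hat\phi$. Two
further hypotheses of that theorem have disappeared: that $R^G$ be a
polynomial algebra, and that the differentials of its generators be
independent on $V_{reg}$.

The proof in \cite{P08}, which follows \cite{LS97}, first obtains the
factoriality of $\Sym_R(\Ima\hat\phi)$ and a height estimate from
\cite{Av,HSV}. It then computes $\cC$ in adapted frames near regular points,
and ends with Richardson's lemma on birational morphisms. We replace these
steps by one lemma, which allows a prime factor to be cancelled from the
denominator of a symbol. Factoriality comes out at the end as a by-product.

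A $\BZ_2$-grading $\g=\g_0\oplus\g_1$ is called \emph{$\N$-regular} if
$\g_1$ contains a regular nilpotent element of $\g$. Let $G_0\subset G$ be
the connected subgroup with Lie algebra $\g_0$.

\begin{thm}\label{thm:C}
Let $\g$ be simple with an $\N$-regular $\BZ_2$-grading. Consider the
$G_0$-module $V=\g_1$.
\begin{itemize}
\item[\sf(i)] If $(\g,\g_0)$ is not of the form
$(\mathfrak{sl}_{2n+1},\mathfrak{sl}_n\oplus\mathfrak{sl}_{n+1}\oplus\te_1)$,
then all the conclusions of Theorem~\ref{thm:B} hold, and $\cC$ and $\gr\cC$
are free $\bbk[\g_1]^{G_0}$-modules.
\item[\sf(ii)] For each pair of that form, $\cA\ne\cC$.
\end{itemize}
\end{thm}

Part (i) is \cite[Theorem 5.3]{P08}. Part (ii) settles a point left open in
\cite[Remark 5.5]{P08}.

Section~\ref{s:prel} lists the standard facts that we need.
Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Sections~\ref{s:vf}
and~\ref{s:do}, independently of each other, and Theorem~\ref{thm:C} in
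Section~\ref{s:z2}.

\smallskip
\underline{\sl Notation.}
The stabiliser of $v$ in $\g$ is $\g_v$. The open set where $\dim\g_v$ is
minimal is $V_{reg}$, and for $V=\g^*$ this minimum is $\ind\g$. The empty
set has infinite codimension. We number the statements of \cite{P08} as in
its arXiv version.

\section{Preliminaries}\label{s:prel}

\subsection{}\label{ss:poles}
We write $R=\bbk[V]$ and $K=\bbk(V)$, and identify polynomial maps from $V$
to a vector space $U$ with elements of $R\otimes U$. A rational function on
$V$ that is regular outside a closed set of codimension $\ge2$ is a
polynomial: otherwise its denominator in lowest terms would vanish on a
hypersurface.

\subsection{}\label{ss:mac}
Two textbook theorems are used in Section~\ref{s:do}.

\emph{Macaulay's unmixedness theorem} \cite[Theorems 17.6, 17.7]{Ma}. If a
proper ideal of a polynomial ring over $\bbk$ is generated by $c$ elements
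and its zero set has codimension $\ge c$, then all its associated primes
have height $c$.

\emph{Nagata's criterion} \cite[Theorem 20.2]{Ma}. A Noetherian domain is
factorial if it becomes factorial after inverting a set of prime elements.

\subsection{}\label{ss:symb}
With the filtration by order, $\gr\cD(V)=R\otimes\Sym(V)=\bbk[V\times V^*]$.
Let $D$ have order $k$ and symbol $\sigma$, and let $f\in R$. Then $[D,f]$
has order $\le k-1$, and its symbol in degree $k-1$ is the derivative of
$\sigma$ along $df\in R\otimes V^*$.

\section{Vector fields and division with remainder}\label{s:vf}

\noindent
The heart of Theorem~\ref{thm:A} is a statement about linear equations. In
the language of vector bundles it is implicit in \cite{Di,P08}; our
contribution is the proof.

\begin{lm}\label{lm:div}
Let $M$ and $F$ be matrices over $R$, of sizes $n'\times n$ and $n\times m$,
let $\X\in R^{n'}$, and let $Z\subset V$ be closed of codimension $\ge3$.
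Suppose that, for every $v\notin Z$, the columns of $F(v)$ form a basis of
$\Ker M(v)$, and $\X(v)\in\Ima M(v)$. Then $\X=M\Y$ for some $\Y\in R^n$.
\end{lm}

\begin{proof}
Fix $m$ rows of $F$ that form a block $A$ with $\Delta=\det A\ne0$. After a
linear change of coordinates, $R=B[t]$, where $B$ is the polynomial ring in
the other coordinates, and $\Delta$ is monic in $t$ up to a scalar. For
$\Y\in R^n$, let $u(\Y)\in\Delta^{-1}R^m$ be $A^{-1}$ applied to the
corresponding $m$ entries of $\Y$. Thus $u(Fw)=w$. Call $\Y$ \emph{reduced}
if every entry of $\Delta u(\Y)$ has smaller $t$-degree than $\Delta$. The
reduced vectors form a $B$-module with two properties.

\smallskip
(a) \emph{Any $\Y$ can be made reduced without changing $M\Y$.} Divide
$\Delta u(\Y)$ by $\Delta$ with remainder, let $w\in R^m$ be the quotient,
and replace $\Y$ with $\Y-Fw$.

(b) \emph{If $\Y$ is reduced and $M\Y=0$, then $\Y=0$.} We have $\Y=Fw$ with
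$w\in K^m$. By Cramer's rule $w$ is regular outside $Z$, so $w\in R^m$. As
$\Delta w=\Delta u(\Y)$ has smaller $t$-degree than $\Delta$, we get $w=0$.

\smallskip
Let $J$ be the ideal of all $a\in R$ with $a\X\in MR^n$. Over $K$, the
matrix $M$ has rank $n-m$ and $\X$ lies in its image. By Cramer's rule, $J$
therefore contains all minors of $M$ of order $n-m$. So the zero set of $J$
lies in $Z$. The zero set of $J\cap B$ is the closure of its projection
along the $t$-axis, and so has codimension $\ge2$. In other words, $J\cap B$
is non-zero and its elements have no common factor.

For each non-zero $a\in J\cap B$, use (a) to choose a reduced $\Y_a$ with
$M\Y_a=a\X$. If $b$ is another such element, then $b\Y_a-a\Y_b$ is reduced
and is killed by $M$, so it is zero by (b). Hence $\Y=\Y_a/a$ does not
depend on $a$. Its denominators divide every $a$, so $\Y\in R^n$. Clearly
$M\Y=\X$.
\end{proof}

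The matrix $F$ will be supplied by Kostant's regularity criterion, in the
generality of \cite[Theorem 1.2]{P07}. We include the known proof, which is
a comparison of degrees.

\begin{lm}\label{lm:kos}
Let $\g$ be 3-wonderful, with basic invariants $f_1,\dots,f_l$. For every
$\xi\in\g^*_{reg}$, the differentials $(df_1)_\xi,\dots,(df_l)_\xi$ form a
basis of $\g_\xi$.
\end{lm}

\begin{proof}
The skew form $\omega_\xi(x,y)=\langle\xi,[x,y]\rangle$ has kernel $\g_\xi$.
Put $2s=\dim\g-l$, and identify $\Lambda^{2s}\g^*$ with $\Lambda^l\g$ by a
volume element. If $\xi$ is regular, then $\omega_\xi$ has rank $2s$, and
its exterior power $\omega_\xi^s$ spans the line $\Lambda^l\g_\xi$. By
invariance, $(df_j)_\xi\in\g_\xi$. Hence
\[
df_1\wedge\dots\wedge df_l=h\,\omega^s
\]
for a function $h$ that is regular on $\g^*_{reg}$, and so is a polynomial.
The left side is non-zero because the $f_j$ are algebraically independent.
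It is homogeneous of degree $\sum_j(\deg f_j-1)=s$, as is $\omega^s$. Thus
$h$ is a non-zero constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $\xi$ is regular, then $\X(\xi)$ is orthogonal to all the $(df_j)_\xi$.
By Lemma~\ref{lm:kos}, $\X(\xi)\in\g_\xi^\perp=\g{\cdot}\xi$. Apply
Lemma~\ref{lm:div} with $M=\hat\phi$, $F=(df_1,\dots,df_l)$ and
$Z=\g^*\setminus\g^*_{reg}$.
\end{proof}

\begin{rmk}
Lemma~\ref{lm:div} also gives the three variants for arbitrary $G$-modules
in \cite[Propositions 3.1, 3.2, 3.4]{P08}. Each assumes that a kernel bundle
is trivial outside a set of codimension $\ge3$. By \ref{ss:poles}, the
trivialising sections extend to the columns of a polynomial matrix $F$.
\end{rmk}

\section{Differential operators and cancellation of primes}\label{s:do}

\noindent
In this section the hypotheses of Theorem~\ref{thm:B} are in force. Put
\[
P=R\otimes\Sym(\g)=\bbk[V\times\g^*],\qquad
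Q=R\otimes\Sym(V)=\bbk[V\times V^*].
\]
The map $\hat\phi$ extends to a homomorphism of graded $R$-algebras
$\Phi\colon P\to Q$. It equals $\varkappa^*$, and it takes $x\in\g$ to the
symbol of $\varsigma(x)$. The ideal $I=(F_1,\dots,F_m)$ of $P$ lies in
$\Ker\Phi$.

For a closed set $W\subset V$, let $Y_W$ be the zero set of $I$ in
$W\times\g^*$. Over $W\setminus\cX_1$, its fibres have codimension $m$ in
$\g^*$. Over $\cX_i\setminus\cX_{i+1}$, they have codimension $m-i$, while
the base has codimension $\ge i+2$. Therefore
\begin{equation}\label{eq:dim}
\codim_{V\times\g^*}Y_W\ge m+\min\{\codim_VW,\,2\}.
\end{equation}

Reduction modulo a prime is a familiar tool for proving symmetric algebras
factorial (cf.\ \cite{Av}) and for computing invariants of additive group
actions (cf.\ \cite{vdE}). The simplification comes from applying it to the
map $\Phi$ itself.

\begin{lm}\label{lm:prime}
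If $p\in R$ is zero or irreducible, then $\Phi^{-1}(pQ)=I+pP$.
\end{lm}

\begin{proof}
Put $\mathfrak a=I+pP$. Clearly $\Phi(\mathfrak a)\subset pQ$. Conversely,
suppose that $\Phi(h)\in pQ$, and let $L$ be the fraction field of $R/pR$.
The set $\cX_1\cup(V\setminus V_{reg})$ has codimension $\ge2$, so it does
not contain the zero set of $p$. Hence, over $L$, the map $\hat\phi$ has
rank $\dim\g-m$ and the $F_j$ form a basis of its kernel. For a linear map
of vector spaces, the kernel of the induced map of symmetric algebras is
generated by the kernel of the linear map. So the image of $h$ in
$L\otimes\Sym(\g)$ lies in the ideal generated by the $F_j$. Clearing
denominators, we find $b\in R\setminus pR$ with $bh\in\mathfrak a$.

Let $c=0$ if $p=0$, and $c=1$ otherwise. The proper ideal $\mathfrak a$ has
$m+c$ generators. By \eqref{eq:dim} and Macaulay's theorem, all its
associated primes have height $m+c$. By \eqref{eq:dim} again, the zero set
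of $\mathfrak a+bP$ has codimension $\ge m+c+1$. So $b$ lies in no
associated prime of $\mathfrak a$, and $h\in\mathfrak a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\sigma$ be the symbol of a non-zero $D\in\cC$. The subspace
$T=K{\cdot}\Ima\hat\phi$ of $K\otimes V$ has dimension $\dim\g-m$. The
differentials of the invariants lie in $T^\perp$, and by (1) they span it.
By \ref{ss:symb}, the derivatives of $\sigma$ along $T^\perp$ vanish, that
is, $\sigma\in\Sym_K(T)$. Thus
\[
a\sigma=\Phi(h)\quad\text{for some }h\in P\text{ and }0\ne a\in R.
\]
If $p$ is a prime factor of $a$, then Lemma~\ref{lm:prime} gives
$h\in ph'+I$ for some $h'\in P$, whence $(a/p)\sigma=\Phi(h')$. Cancelling
the prime factors of $a$ in turn, we obtain $\sigma\in\Phi(P)$.

On the other hand, $\Phi(P)$ is generated by $R$ and the symbols of the
adjoint vector fields. Hence
$\gr\cC\subset\Phi(P)\subset\gr\cA\subset\gr\cC$. These rings coincide, and
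$\cA=\cC$ by induction on the order.

Lemma~\ref{lm:prime} with $p=0$ says that $\Ker\Phi=I$. So $I$ is the ideal
of $\overline{\Ima\varkappa}$, which is a complete intersection of
codimension $m$ by \eqref{eq:dim}. In degree one, it says that the $F_j$
generate $\Ker\hat\phi$. Therefore the domain $S=P/I\simeq\Phi(P)$ is
$\Sym_R(\Ima\hat\phi)$. Finally, for irreducible $p\in R$ the lemma embeds
$S/pS$ in the domain $Q/pQ$, so $p$ is prime in $S$. Inverting all such $p$
gives the polynomial ring $\Sym_K(T)$. By Nagata's criterion, $S$ is
factorial.
\end{proof}

The following consequence is obtained essentially as in
\cite[Corollary 3.4]{LS97} and \cite[Theorem 4.9]{P08}.

\begin{cl}\label{cl:free}
Suppose in addition that the $F_j$ are homogeneous, and that $R^G$ is
generated by homogeneous $q_1,\dots,q_r$ of positive degree, with common
zero set $W$. If $\codim Y_W\ge m+r$, then $\gr\cC$ and $\cC$ are free
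$R^G$-modules.
\end{cl}

\begin{proof}
The elements $F_1,\dots,F_m,q_1,\dots,q_r$ form a bihomogeneous regular
sequence in $P$. So $P$ is free over the polynomial subalgebra that they
generate, with a bihomogeneous basis. The image of this basis in
$P/I\simeq\gr\cC$ is a basis over $R^G$. Operators with these symbols form a
basis of $\cC$ over its central subalgebra $R^G$, by induction on the order.
\end{proof}

\section{Applications: symmetric pairs}\label{s:z2}

\noindent
Here $\g$ is simple of rank $l$, with nilpotent cone $\N$, and $\theta$ is
the involution of an $\N$-regular $\BZ_2$-grading. We keep the strategy of
\cite[Sections 4 and 5]{P08}, which is to test hypothesis (3) on nilpotent
elements. Since Theorem~\ref{thm:B} does not ask for a basis of
$\Ker\hat\phi$, the freeness theorem quoted there is not needed.

We use two results of Kostant and Rallis~\cite{KR}.
\begin{itemize}
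\item $\dim G{\cdot}v=2\dim G_0{\cdot}v$ for all $v\in\g_1$.
\item $\bbk[\g_1]^{G_0}$ is freely generated by homogeneous $q_1,\dots,q_r$.
A generic fibre of $q=(q_1,\dots,q_r)$ is a single $G_0$-orbit, and
$q^{-1}(0)=\N\cap\g_1$ is a finite union of $G_0$-orbits.
\end{itemize}
In particular, hypothesis (1) holds. By $\N$-regularity, the maximal
dimension of a $G_0$-orbit in $\g_1$ is $u=(\dim\g-l)/2$. Hence
$\dim\g_1=u+r$ and $m=\dim\g_0-u=l-r$. Put
\[
d(v)=u-\dim G_0{\cdot}v=(\dim\g_v-l)/2\qquad(v\in\g_1).
\]

Choose basic invariants $f$ of $\g$ with $f(-\theta x)=\pm f(x)$, and call
them \emph{even} or \emph{odd} according to the sign. At $v\in\g_1$, the
gradient $\nabla f(v)$ with respect to the Killing form lies in $\g_1$ for
even $f$ and in $\g_0$ for odd $f$. If $d(v)=0$, the gradients form a basis
of $\g_v$ by Lemma~\ref{lm:kos}, so the odd ones form a basis of
$\g_v\cap\g_0$. Thus there are exactly $m$ odd basic invariants. Their
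gradients restrict to homogeneous $G_0$-equivariant maps
$F_1,\dots,F_m\colon\g_1\to\g_0$ that lie in $\Ker\hat\phi$. Put
$i(v)=m-\dim\spn\{F_j(v)\}$. Then $i(v)=0$ whenever $d(v)=0$.

By the classification of involutions, the $\N$-regular pairs with $m>0$ are
the following (the list is reproduced in \cite[Section 5]{P08}).
\[
\begin{array}{cll}
 &(\g,\g_0)&\text{odd basic invariants}\\ \hline
\text{I}&(\mathfrak{sl}_{2n},\ \mathfrak{sl}_n\oplus\mathfrak{sl}_n\oplus\te_1)
 &\tr x^{2j+1},\ 1\le j\le n-1\\
\text{II}&(\mathfrak{sl}_{2n+1},\ \mathfrak{sl}_n\oplus\mathfrak{sl}_{n+1}\oplus\te_1)
 &\tr x^{2j+1},\ 1\le j\le n\\
\text{III}&(\mathfrak{so}_{2n},\ \mathfrak{so}_{n-1}\oplus\mathfrak{so}_{n+1}),\ n\ge4
 &\text{the Pfaffian}\\
\text{IV}&(\mathbf E_6,\ \mathbf A_5\times\mathbf A_1)
 &\text{those of degrees $5$ and $9$}
\end{array}
\]
For the last column, note that $\theta$ is inner in cases I, II and IV. In
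case III it is conjugation by an orthogonal matrix of determinant
$(-1)^{n-1}$.

The next lemma is the inequality of \cite[Theorem 5.2]{P08}, where it is
checked with the help of Richardson's computations and tables~\cite{Ri}. The
few cases required can be settled directly, by arguments in the spirit of
\cite{Ri}.

\begin{lm}\label{lm:nil}
Outside case {\rm II}, if $v\in\N\cap\g_1$ and $i(v)\ge1$, then
$d(v)\ge i(v)+1$.
\end{lm}

\begin{proof}
In case I, let $\lambda_1\ge\lambda_2\ge\dots$ be the sizes of the Jordan
blocks of $v$. Up to non-zero scalars, $F_j(v)=v^{2j}$, and the non-zero
powers of $v$ are linearly independent. So
$i(v)=n-\lceil\lambda_1/2\rceil$, and
\[
d(v)=\sum_k(k-1)\lambda_k\ge2n-\lambda_1\ge2\,i(v)\ge i(v)+1.
\]
In cases III and IV we have $m=1$ and $m=2$, respectively. It remains to
show that $d(v)=1$ implies $i(v)=0$ and, in case IV, that $d(v)=2$ implies
$i(v)\le1$.

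Let $d(v)=1$, so that $v$ is subregular. Then the $l$ gradients at $v$ span
a space of dimension $l-1$ \cite[\S8.3]{Sl}. The basic invariant $f$ of top
degree $\mathsf h$ (the Coxeter number) is even, so it suffices to prove
that $\nabla f(v)=0$. Include $v$ in an $\mathfrak{sl}_2$-triple with
semisimple element $H$. By equivariance and homogeneity,
$[H,\nabla f(v)]=2(\mathsf h-1)\nabla f(v)$. But the highest root has height
$\mathsf h-1$, and the Dynkin labels of $v$ are at most $2$ and not all
equal to $2$. Hence $2(\mathsf h-1)$ is not an eigenvalue of
$\operatorname{ad}H$.

Let $\g=\mathbf E_6$ and $d(v)=2$. The only nilpotent orbit of dimension
$68$ is $\mathbf D_5$ \cite[\S8.4]{CM}. So $v$ is regular in the derived
algebra $\mathfrak s\simeq\mathfrak{so}_{10}$ of a Levi subalgebra. Let
$\te$ be a Cartan subalgebra of that Levi subalgebra, and $f$ the basic
invariant of degree $5$. The hyperplane $\te\cap\mathfrak s$ has at least
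six Weyl conjugates, because their normals span $\te$. As $f|_\te\ne0$, it
follows that $f$ does not vanish on $\te\cap\mathfrak s$. Thus
$f|_{\mathfrak s}$ is a non-zero invariant of degree $5$, that is, a
multiple of the Pfaffian. By Lemma~\ref{lm:kos} for $\mathfrak s$, its
differential at $v$ is non-zero. Hence $i(v)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(i) Let $X\subsetneq\g_1$ be a closed $G_0$-stable cone. Since generic
fibres of $q$ are orbits, $\dim\overline{q(X)}\le r-1$. Every component of
$X$ contains $0$, so $\dim X\le r-1+\dim(X\cap\N)$. There are finitely many
nilpotent orbits, and therefore
\[
\codim X\ge1+\min\{d(v)\mid v\in X\cap\N\}.
\]
Taking for $X$ the set of non-regular elements gives hypothesis (2). Taking
$X=\cX_i$ and using Lemma~\ref{lm:nil} gives hypothesis (3). So
Theorem~\ref{thm:B} applies.

Now let $W=\N\cap\g_1$. The part of $Y_W$ over the orbit of $v\in W$ has
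codimension $(r+d(v))+(m-i(v))$ in $\g_1\times\g_0^*$. This is at least
$m+r$, so Corollary~\ref{cl:free} applies as well.

(ii) Here $\g_1$ consists of pairs $(x,y)$ of matrices of sizes
$(n+1)\times n$ and $n\times(n+1)$. The group $G_0$ has the same orbits as
$GL_n\times GL_{n+1}$. By the first fundamental theorem for $GL_{n+1}$,
every invariant is a polynomial in the entries of $yx$. Let $z(y)$ be the
column of signed maximal minors of $y$, so that $y\,z(y)=0$. Fix a non-zero
row $w$ of length $n$, and put
\[
\X(x,y)=(z(y)\,w,\ 0).
\]
This vector field kills the entries of $yx$, so $\X\in\cC$. It is not
tangent to the $G_0$-stable subspace $\{x=0\}$. But every element of $\cA$
preserves the ideal of that subspace. Hence $\X\notin\cA$.
\end{proof}

\begin{rmk}
For $n=1$, the failure in (ii) should be compared with that of a related
property of $(\mathfrak{sl}_3,\mathfrak{gl}_2)$ found in
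\cite[Section 6]{LS99}. Note also that hypothesis (3) has to be verified in
each application of Theorem~\ref{thm:B}, just as $(\mathcal F_2)$ has to be
in \cite{P08}. We have not simplified its verification for the adjoint
representation, which is needed for the theorem of \cite{LS97}.
\end{rmk}

\end{document}
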